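\def\k{\kappa}
\def\th{\theta}
\def\eps{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\documentclass{elsart}

\begin{document}
\begin{frontmatter}

\title{The antiperiodic solutions of complex periodic potentials
of the form $ig\sin^{2N+1}x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a complex periodic potential has antiperiodic solutions of
real energy. For a wide class of potentials with $V(x+\pi)=V^*(x)$ we
prove that they are absent for all but countably many values of the
coupling. For $V=i\sin^3x$ we prove that they are absent at every
energy, as found numerically by Bender, Dunne and Meisinger. They do
occur, however, for $V=ig\sin^{2N+1}x$ at exceptional couplings $g$,
which form an infinite discrete set when $N=1$ and a dense set for
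every $N\ge2$.
\end{abstract}
\end{frontmatter}

In a numerical study of the PT-symmetric potentials $i\sin^{2N+1}x$,
Bender, Dunne and Meisinger \cite{BDM} found no antiperiodic solutions
of real energy. Jones \cite{Jones} established the same property for a
Kronig-Penney model with two complex conjugate delta functions in each
cell, suggested that it was generic, and asked for a general proof.
PT symmetry alone is now known to be insufficient, since Khare and
Sukhatme \cite{KS} gave solvable examples with antiperiodic band edges.
Shin \cite{Shin} showed that the missing edges signal complex arcs in
the spectrum, and Caliceti and Graffi \cite{CG} proved that such arcs
exist for $ig\sin^{2N+1}x$ at small $g$, by perturbing a single pair of
levels. These results leave open whether {\em all} the antiperiodic
levels are complex, which is the question taken up here.

We consider $-\psi''+V\psi=E\psi$ with period $2\pi$. The potentials of
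\cite{BDM} and \cite{Jones} share the symmetry
\beq\label{sym}
V(x+\pi)=V^*(x).
\eeq
In a family of potentials labelled by a real coupling, we call $g\ne0$
{\em exceptional} if for some real $E$ there is a non-zero solution
with $\psi(x+2\pi)=-\psi(x)$. Writing $M=2N+1$, we shall prove the
following.

\begin{enumerate}
\item[(A)] {\em Let $V=U+igW$ satisfy (\ref{sym}), with $U$ real and
bounded and $W$ real and smooth. Suppose that $W$ attains its absolute
minimum at just one point per period, and that $W''>0$ there. Then at
most countably many couplings are exceptional.}

\item[(B)] {\em For $V=ig\sin^3x$ no coupling with $0<|g|\le1$ is
exceptional. There are infinitely many exceptional couplings, but only
finitely many in any bounded interval.}

\item[(C)] {\em For $V=ig\sin^Mx$ with $M\ge5$ the exceptional couplings
are dense in the real line. Indeed, let $0<g_1<g_2$. As the odd integer
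$n$ tends to infinity, the number of $g\in(g_1,g_2)$ for which there is
a real antiperiodic level with $|E-n^2/4|\le g_2$ is at least}
\beq\label{count}
(1+o(1))\,{c\over2\pi}\,\sin{\pi\over M}\,
\bigl(g_2^{2/M}-g_1^{2/M}\bigr)\Bigl({n\over2}\Bigr)^{1-4/M},
\eeq
{\em where} $c=\sqrt\pi\,\Gamma(1-2/M)/[2\Gamma(3/2-2/M)]$.
\end{enumerate}

In the standard Floquet procedure \cite{MW} the lattice wave vector $k$
is given by
\beq
\cos2\pi k=\Delta(E)={\textstyle\frac12}\,{\rm tr}\,{\cal M},
\eeq
where $\cal M$ is translation by $2\pi$ on the two-dimensional space of
solutions, and $\det{\cal M}=1$. The effect of (\ref{sym}) is seen from
Kramers' argument, which has been applied to zone boundaries in related
settings by Mock \cite{Mock} and by Xu and Wu \cite{XW}. For real $E$
the antilinear map $(T\psi)(x)=\psi^*(x+\pi)$ takes solutions to
solutions, and $T^2={\cal M}$. Since $T$ commutes with $\cal M$,
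$\Delta$ is real. If $\Delta\le-1$ there is a solution with
${\cal M}\psi=-r\psi$, $r>0$, and $T\psi$ is another. The two are
independent, because $T\psi=\zeta\psi$ would give
${\cal M}\psi=|\zeta|^2\psi$. Hence ${\cal M}=-r$, and $r=1$. Thus for
real $E$
\beq\label{kramers}
\Delta(E)\ge-1,\quad\mbox{with equality only if every solution is
antiperiodic.}
\eeq

This holds equally for strings of delta functions, and accounts for the
inequality found in \cite{Jones}. It cannot be made strict without a
further hypothesis. For example, put delta functions of strength $ig$
at $x=\pi/3,\,2\pi/3$ and of strength $-ig$ at $x=4\pi/3,\,5\pi/3$, and
repeat periodically. The result is PT symmetric and obeys (\ref{sym}).
At $E=9/4$ free propagation through a distance $2\pi/3$ is
multiplication by $-1$, so the delta functions cancel in pairs and
${\cal M}=-1$ for every $g$.

To prove (A) it is enough, by (\ref{kramers}), to show that for any
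$g_0$ and $E_0$ {\em only finitely many $g$ with $|g|\le g_0$ give a
multiple antiperiodic eigenvalue with $|E|\le E_0$.} The free
antiperiodic levels are $n^2/4$, with $n$ odd, and each is double. By the
Neumann series for the resolvent, every eigenvalue lies within
$\sup|V|$ of one of them. A sufficiently large circle centred at $E=0$
and passing midway between two free levels therefore meets no
eigenvalue for complex $|g|<g_0+1$. It encloses a fixed even number of
eigenvalues $E_i$, and
\beq
\Pi(g)=\prod_{i<j}(E_i-E_j)^2
\eeq
is analytic in this disc \cite{Kato}. We need only check that $\Pi$ is
not identically zero.

For $g=-i\gamma$, with $\gamma$ real, the potential $U+\gamma W$ is real
and the oscillation theorem \cite{MW} gives
$E_1\le E_2<E_3\le E_4<\cdots$. Each pair stays isolated from the
others, so $(E_{2i}-E_{2i-1})^2$ is real analytic for all real $\gamma$.
As $\gamma\to+\infty$ the harmonic approximation in a single
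non-degenerate well \cite{Simon} gives, for each fixed $i$,
\beq
E_i=\gamma W(x_0)+(2i-1)\sqrt{\gamma W''(x_0)/2}+o(\sqrt\gamma),
\eeq
where $x_0$ is the minimum. (This holds for both Dirichlet and Neumann
conditions on a cell centred at $x_0$, and these levels bracket the
antiperiodic ones.) None of the squared differences therefore vanishes
identically. Their zeros are isolated, so $\Pi\ne0$ for small
$\gamma\ne0$, and (A) follows.

We now turn to $V=ig\sin^Mx$, to which (A) applies. The sign of $g$ is
immaterial, as it is reversed by $x\to-x$. For $M=1$ there are no
exceptional couplings, by Ince's argument \cite{Ince}: the Fourier
coefficients obey a three-term recurrence, which cannot have two
independent decaying solutions. For $M=3$ this argument fails, and we
replace it by a study of the signs of the coefficients.

Take $V=-ig\sin^3x$ with $t=g/8$ in the range $0<t\le1/8$, and suppose
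that $E$ is a real antiperiodic level. Then $E=n^2/4+z$ with $n$ odd and
$|z|\le1$. The coefficients of $\psi=\sum_m d_m{\rm e}^{i(m-n/2)x}$
satisfy
\beq\label{rec}
D_md_m=t\,(d_{m-3}-3d_{m-1}+3d_{m+1}-d_{m+3}),\qquad D_m=m(n-m)+z.
\eeq
By (\ref{kramers}) there are two independent decaying solutions of this
real recurrence. We may therefore choose a real non-zero one with
$d_n=0$. We shall show that it cannot satisfy (\ref{rec}) at $m=n$.
Let $\sigma=\sup_{m\ne0}|d_m|$.

For $n=1$, (\ref{rec}) gives $|d_{-1}|\le(3|d_0|+5\sigma)/8$,
$|d_2|\le5\sigma/8$, and $|d_m|\le\max(|d_0|,\sigma)/5$ for the
remaining $m\ne0$. Hence $\sigma\le|d_0|$, and we can take $d_0=1$.
The equation at $m=1$ is $3=d_{-2}+3d_2-d_4$, whose right-hand side is
at most $2/5+15/8<3$.

For $n=3$ we have $D_1=D_2\ge1$ and $|D_{-1}|=|D_4|\ge3$, while
$|D_m|\ge9$ for the remaining $m\ne0,3$. Since
$|d_1|\le(3|d_0|+5\sigma)/8$ and $|d_2|\le5\sigma/8$, we again have
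$\sigma\le|d_0|$ and can take $d_0=1$. The remaining coefficients are
then at most $1/9$ in modulus, whence $|d_4|\le0.07$ and
$|d_{-1}|\le0.19$. It follows that
$8|d_1|\le3.19+3|d_2|$ and $8|d_2|\le0.31+3|d_1|$, so that
$|d_2|\le0.22$. The equation at $m=3$ is $1=3d_2-3d_4+d_6$, whose
right-hand side is less than $0.99$.

For $n\ge5$ put $\lambda=t/\min_{m\ne0,n}|D_m|$, so that
$\lambda\le1/24$. Applying (\ref{rec}) where $\sigma$ is attained gives
$\sigma\le3\lambda|d_0|/(1-5\lambda)$. We can thus take $d_0=1$, and the
equation at $m=0$ gives $|z|\le\sigma\le3/19$. This improves our bounds
to
\beq
\lambda<1/30,\qquad\sigma\le0.12,\qquad|\eps|<0.04,
\eeq
where $\eps=\sqrt E-n/2$, in terms of which $D_m=(m+\eps)(n-m+\eps)$.
Group the coefficients in threes as $A_l=d_{3l}$, $B_l=-d_{3l+1}$,
$C_l=d_{3l+2}$. With $a=3l+\eps$ and $b=n-3l+\eps$, (\ref{rec}) becomes
\bea
ab\,A_l&=&t\,(A_{l-1}-3C_{l-1}-3B_l-A_{l+1}),\label{A}\\
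(a+1)(b-1)B_l&=&t\,(B_{l-1}+3A_l-3C_l-B_{l+1}),\label{B}\\
(a+2)(b-2)C_l&=&t\,(C_{l-1}+3B_l+3A_{l+1}-C_{l+1}).\label{C}
\eea
For $0\le3l<n$ define
\beq
X_l=\max\bigl(|A_l|,\ 2|(b-1)B_l|,\ 8|(b-2)C_l|\bigr),\qquad
\mu_l=\sup_{m\ge3l+3}|d_m|.
\eeq
Then
\beq\label{small}
|B_l|\le0.53X_l,\qquad|C_l|\le0.14X_l,\qquad\mu_l\le0.06X_l.
\eeq
The first two bounds hold because $|b-1|$ and $|b-2|$ exceed $0.96$,
except where they multiply $d_n=0$. For the third, (\ref{rec}) at the
point where $\mu_l$ is attained shows that $\mu_l$ is at most the
largest of $\lambda(|A_l|+3|C_l|)/(1-4\lambda)$,
$\lambda|B_l|/(1-7\lambda)$ and $\lambda|C_l|/(1-7\lambda)$.

We claim that $X_l=A_l>0$ for $0\le3l<n$. For $l=0$ this follows from
(\ref{B}) and (\ref{C}), which give
\[
2|(b-1)B_0|\le{2t(3+5\sigma)\over1+\eps}<1,\qquad
8|(b-2)C_0|\le{64t\sigma\over2+\eps}<1.
\]
Suppose that it holds for $l-1$, and put $\xi=tA_{l-1}/(ab)>0$, noting
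that $a>2.96$ and $b>0.96$. Eqs.~(\ref{A})--(\ref{C}) and (\ref{small})
give
\bea
A_l&\ge&\xi\Bigl(1-{3\over8(b+1)}\Bigr)-{0.21\over ab}X_l,\label{A2}\\
2(a+1)|(b-1)B_l|&\le&a\xi\,{b\over b+2}+0.87X_l,\label{B2}\\
8(a+2)|(b-2)C_l|&\le&a\xi\,{b\over b+1}+1.83X_l.\label{C2}
\eea
If $X_l$ were equal to the second or third entry in its definition,
(\ref{B2}) or (\ref{C2}) would give $X_l<\xi b/(b+1)$. But then
(\ref{A2}) would give $A_l>\xi b/(b+1)>X_l$, which is impossible. So
$X_l=|A_l|$, and (\ref{A2}) shows that $A_l>0$, proving the claim.

The right-hand side of (\ref{B}) is now at least $t(B_{l-1}+2.52A_l)$,
and $B_{-1}\ge-0.12A_0$. Since $D_m>0$ for $0<m<n$, induction gives
\beq\label{Bpos}
D_{3l+1}B_l\ge2.4\,tA_l>0\qquad(0\le3l<n).
\eeq
There are three cases. If $n=3L+1$, (\ref{Bpos}) contradicts
$B_L=-d_n=0$. If $n=3L$, the left-hand side of (\ref{A}) vanishes at
$l=L$, whereas by (\ref{small}) the right-hand side is at least
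$0.34\,tA_{L-1}$.

If $n=3L+2$, put $D=D_1=D_{n-1}$, and note that $|D_m|\ge D$ for $m<0$
and for $m>n$. Then $|C_{-1}|\le3.6\,t/D<3B_0$. For $0\le l<L$ both
$B_l$ and $3A_{l+1}-C_{l+1}$ are positive, so (\ref{C}) shows
successively that $C_0,\ldots,C_{L-1}$ are positive. At $l=L$ the
left-hand side of (\ref{C}) vanishes. However, (\ref{Bpos}),
(\ref{rec}) and (\ref{small}) give
\[
B_L\ge2.4\,{tA_L\over D},\qquad|A_{L+1}|\le1.24\,{tA_L\over D},\qquad
|C_{L+1}|\le0.42\,{tA_L\over D},
\]
so the right-hand side is positive. This disposes of the last case and
proves the first statement of (B). In particular $i\sin^3x$ has no
antiperiodic solution at any real energy.

It is natural to expect the same for larger $g$ and $M$. To see why
this is wrong we need the exponentially small terms which, as noted in
\cite{BDM}, are missed by the WKB series. They come from complex
turning points, as in Grigis's analysis of the gaps of real
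trigonometric polynomials \cite{Grigis}. We require a formula which is
uniform in the coupling, and derive it with recessive solutions of the
kind used by Sibuya \cite{Sibuya}.

Let $M\ge3$, $E=\k^2$ and $s=-i\sin x$. With a suitable choice of the
sign of the potential, the equation is
\beq
\psi''+p^2\psi=0,\qquad p^2=\k^2\bigl[1+(s/R)^M\bigr],\qquad
R=(\k^2/g)^{1/M}.
\eeq
We take $\k$ large and $0<g\le\k$, so that $R$ is also large, and put
$\delta=(1+g)/\k$. The constants in the $O$ terms depend only on $M$
unless otherwise stated.

The upper half of the $x$ plane covers the $s$ plane slit along
$[-i,i]$, with horizontal lines going to confocal ellipses. For $\phi$
an integer multiple of $\pi/M$, let $x(\rho,\phi)$ be the preimage of
the ray $s=\rho{\rm e}^{-i\phi}$, $\rho>0$, on which $\re x\to\phi$ as
$\rho\to\infty$. Since $M$ is odd these rays avoid the slit. Each curve
starts at the multiple of $\pi$ nearest to $\phi$, and along it $\im x$
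increases and $|{\rm d}x/{\rm d}\rho|=|1+s^2|^{-1/2}=O(1/(1+\rho))$.
The turning points are
\beq
x_j=x(R,\th_j),\qquad\th_j=(2j+1)\pi/M.
\eeq
Cut the half-plane along the curves $K_j$ given by $\phi=\th_j$,
$\rho\ge R$. In the remaining simply connected region we use the
principal branches of $p$ and $p^{-1/2}$, and put
$S(x)=\int_0^xp\,{\rm d}x'$. For $|x|\le2\pi$ on the real axis,
$S(x)=\k x+O(\delta)$.

Between $K_{j-1}$ and $K_j$ lies the curve $\Lambda_j$ given by
$\phi=2\pi j/M$. On it $p>0$, so $\im S$ increases to infinity. Let
$f_j=p^{-1/2}{\rm e}^{iS}w_j$ be the solution which decays along
$\Lambda_j$, normalized by $w_j\to1$. It is determined by the
Liouville-Green integral equation \cite{Olver}
\beq\label{volterra}
w_j(x)=1+{i\over2}\int_\infty^x
\bigl[1-{\rm e}^{2i(S(x')-S(x))}\bigr]\,p^{-1/2}(p^{-1/2})''\,w_j\,
{\rm d}x'.
\eeq
For $0\le j\le M$ we take the path down $\Lambda_j$ and then along the
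real axis, so that the square bracket is bounded. On $\Lambda_j$, with
$u=((1+\rho)/R)^M$, the first two derivatives of $p^2$ are $O(\k^2u)$,
while $p^2$ is comparable to $\k^2(1+u)$. Therefore
\[
\int_{\Lambda_j}|p^{-1/2}(p^{-1/2})''\,{\rm d}x|
\le{{\rm const}\over\k}\int_0^\infty{{\rm d}u\over(1+u)^{3/2}},
\]
and the real segment also contributes $O(1/\k)$. Iteration of
(\ref{volterra}) gives $w_j=1+O(1/\k)$, and shows that $f_j$ depends
continuously on $\k$ and $R$. In particular, writing $h=f_0$,
\beq\label{values}
f_j(0)=\k^{-1/2}(1+O(\delta)),\qquad
h(\pi)=\k^{-1/2}{\rm e}^{i\pi\k}(1+O(\delta)).
\eeq

The Wronskian $[f_j,f_{j+1}]=f_jf_{j+1}'-f_j'f_{j+1}$ can be found
exactly. Fix $\k$ and $R$ and let $\rho\to\infty$. Between $K_{j-1}$
and $K_j$, $S$ is asymptotic to a multiple of $s^{M/2}$, its argument
running from $\pi$ to $0$, and $p^{-3/2}(p^{-1/2})''=O(|S|^{-2})$. We
may then use (\ref{volterra}) along vertical lines in the $S$ plane.
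This gives the standard result \cite{Olver} that
$f_j\sim p^{-1/2}{\rm e}^{iS}$ and $f_j'\sim ipf_j$ throughout the
region, including its two edges. On the sides of $K_j$ facing
$\Lambda_j$ and $\Lambda_{j+1}$ we have $p=-i|p|$ and $p=i|p|$
respectively. The two values of $p^{-1/2}$ have product $1/|p|$, and
the two values of $S$ have sum $2S(x_j)$. Evaluating the Wronskian at
infinity on $K_j$ we obtain
\beq
[f_j,f_{j+1}]=-2{\rm e}^{2iS(x_j)}.
\eeq
Now $[f_j,f_{j+1}]/(f_jf_{j+1})=f_{j+1}'/f_{j+1}-f_j'/f_j$. Summing
this over $j$ at $x=0$ and using (\ref{values}) gives
\beq\label{tele}
[f_0,f_M]=-2\sum_{j=0}^{M-1}{\rm e}^{2iS(x_j)}(1+O(\delta)).
\eeq

The connection with antiperiodic solutions comes from PT symmetry. The
curve $\Lambda_0$ is the imaginary axis, on which $h$ is real, so
$h(-x)=h^*(x)$ for real $x$. Hence $h$ is antiperiodic precisely when
$\re h(\pi)=\im h'(\pi)=0$. Since $h(\pi)\ne0$, and in view of
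(\ref{kramers}), an antiperiodic solution exists if and only if
\beq\label{crit}
F\equiv\re h(\pi)=0\quad\mbox{and}\quad
G\equiv\re\,[h'(\pi)h^*(\pi)]=0.
\eeq
By periodicity $f_M(x)={\rm e}^{iS(2\pi)}h(x-2\pi)$, and evaluation at
$x=\pi$ gives $[f_0,f_M]=-2{\rm e}^{iS(2\pi)}G$.

To compute $S(x_j)$ we integrate along the real axis and then along
$x(vR,\th_j)$, $0\le v\le1$, where $p=\k\sqrt{1-v^M}$. An integration
by parts gives $S(x_j)=\k Z_j(R)+O(\delta)$, where
\beq
Z_j(R)=\int_0^1x(vR,\th_j)\,{\rm d}\nu(v),\qquad
{\rm d}\nu={Mv^{M-1}\over2\sqrt{1-v^M}}\,{\rm d}v.
\eeq
Here $\nu$ has total weight one, and by symmetry
$Z_{M-1-j}=2\pi-Z_j^*$. Eqs.~(\ref{values}) and (\ref{tele}) now become
\beq\label{FG}
F=\k^{-1/2}\bigl(\cos\pi\k+O(\delta)\bigr),\qquad
G=\sum_{j=0}^{M-1}{\rm e}^{2i\k(Z_j-\pi)}(1+O(\delta)).
\eeq
From ${\rm e}^{-ix}=s+\sqrt{s^2+1}$ we have, for all $\rho>0$,
\[
x(\rho,\th_j)=\th_j+i\ln2\rho+{i{\rm e}^{2i\th_j}\over4\rho^2}
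+O\bigl(\min(\rho^{-2},\rho^{-4})\bigr).
\]
The constant $c$ in (\ref{count}) is $\int v^{-2}{\rm d}\nu$, and so
\beq\label{Z}
Z_j(R)=\th_j+i\ell+{ic\,{\rm e}^{2i\th_j}\over4R^2}
+O\bigl(R^{-\min(M,4)}\bigr),
\eeq
where $\ell=\int\ln(2vR)\,{\rm d}\nu$ is real and independent of $j$.
The interference between the turning points is thus governed by
\beq\label{tau}
\tau={c\k\over2R^2}={c\over2}\,g^{2/M}\k^{1-4/M}.
\eeq
At fixed $g$ and high energy this tends to zero for $M=3$, but to
infinity for $M\ge5$, which is the reason for the difference between
(B) and (C).

We shall solve (\ref{crit}) by the Poincar\'e-Miranda theorem
\cite{Miranda}. This states that if $F$ and $G$ are continuous on a
rectangle, $F$ having opposite signs on one pair of opposite sides and
$G$ on the other pair, then they have a common zero in the interior.
Our rectangles lie in the $(\k,R)$ plane, with $\k$ in the range
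\beq\label{window}
|\k-n/2|\le n^{-1/4},
\eeq
where $n$ is large and odd. In all of them $g=O(\sqrt n)$, so that
$\delta=O(n^{-1/2})$, and by (\ref{FG}) $F$ has opposite signs at the
two ends of (\ref{window}). It remains to make $G$ change sign as $R$
varies.

For $M=3$ the numbers $\omega={\rm e}^{i(\th_j-\pi)}$ are the cube
roots of unity, and $\k R^{-3}\le\delta$. For bounded $\tau$,
Eqs.~(\ref{FG}) and (\ref{Z}) give
\beq\label{M3}
{\rm e}^{2\k\ell}G=\sum_\omega\omega^n{\rm e}^{-\tau\omega^2}
+O\bigl(\delta+|\k-n/2|\bigr),
\eeq
with a constant depending on the bound for $\tau$. The sum is equal to
$3\sum(-\tau)^r/r!$, taken over $r\ge0$ with $r\equiv n$ mod 3.

Suppose first that $1\le g\le g_0$. At an antiperiodic level
$|\k^2-n^2/4|\le g_0$ for some odd $n$, so the error in (\ref{M3}) is
$O(1/n)$, with a constant depending on $g_0$. Since $\tau$ is of order
$n^{-1/3}$, the sum is at least of order $\tau^2$, i.e.\ $n^{-2/3}$, in
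modulus. Hence $G\ne0$ for large $n$, and the real antiperiodic levels
are confined to a bounded range of energy. The finiteness statement
proved for (A) then leaves only finitely many exceptional couplings in
$[1,g_0]$.

Next let $n$ be an odd multiple of 3, so that the sum in (\ref{M3}) is
\beq
{\rm e}^{-\tau}+2{\rm e}^{\tau/2}\cos(\sqrt3\,\tau/2).
\eeq
This is positive at $\tau=1$ and negative at $\tau=2\pi/\sqrt3$. Let
$R$ run between the values at which $cn/(4R^2)$ equals these two
numbers. Then $g=\k^2/R^3$ is of exact order $\sqrt n$, and for large
$n$ the function $G$ has opposite signs on the two corresponding sides
of the rectangle. There is therefore an exceptional coupling of order
$\sqrt n$ for every large $n$ of this form, which completes the proof
of (B).

For $M\ge5$ choose $g_1<g_1'<g_2'<g_2$, and let $R$ range over the
interval on which $g_1'\le n^2/(4R^M)\le g_2'$. For large $n$, and $\k$
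in the range (\ref{window}), we then have $g_1<g<g_2$. Moreover
$\tau\to\infty$, and the remainder in (\ref{Z}) contributes only
$o(\tau)$ to the exponents in (\ref{FG}). The largest terms of $G$ are
thus those which maximize $-\cos2\th_j$.

The numbers ${\rm e}^{2i\th_j}$ run once through the $M$th roots of
unity. Because $M$ is odd, $-1$ is not among them, and the maximum is
attained twice: at the index $J$ for which
${\rm e}^{2i\th_J}=-{\rm e}^{i\pi/M}$, and at $M-1-J$. The leading parts
of these two terms are complex conjugates. Every other term is smaller
by a factor of at most
$\exp\{-\tau[\cos(\pi/M)-\cos(3\pi/M)+o(1)]\}$. Hence, uniformly in the
rectangle,
\beq\label{M5}
{\textstyle\frac12}\,{\rm e}^{2\k\im Z_J}\,G=\cos nY(R)+o(1),
\eeq
where
\beq
Y(R)=\re Z_J(R)-\pi=\th_J-\pi+{c\over4R^2}\sin{\pi\over M}+O(R^{-4}).
\eeq
In (\ref{M5}) we have replaced $2\k Y$ by $nY$, as we may since $Y$ is
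bounded.

The phase $nY(R)$ is continuous, and across the range of $R$ it changes
by
\beq
(1+o(1))\,{c\over2}\,\sin{\pi\over M}\,
\bigl(g_2'^{\,2/M}-g_1'^{\,2/M}\bigr)\Bigl({n\over2}\Bigr)^{1-4/M}.
\eeq
Divide the rectangle at the values of $R$ where this phase first
reaches the successive multiples of $\pi$. By (\ref{M5}) the sign of
$G$ alternates from one dividing line to the next, so a solution of
(\ref{crit}) lies strictly between each consecutive pair.

These solutions belong to different couplings. For a given $g<g_2$,
any eigenvalue in the range (\ref{window}) lies in the disc
$|E-n^2/4|\le g_2$. For large $n$ this disc contains exactly two
eigenvalues, counted with multiplicity, and by (\ref{kramers}) a real
one accounts for both. Letting $g_1'\to g_1$ and $g_2'\to g_2$ we obtain
(\ref{count}). Since that expression tends to infinity, every interval
contains exceptional couplings, and (C) is proved.

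The consequences for the dispersion relation are as follows. By
(\ref{kramers}), $\Delta$ never falls below $-1$, so a potential obeying
(\ref{sym}) cannot open a gap of the usual kind at the Brillouin zone
boundary. At a non-exceptional coupling the real branches do not reach
the boundary at all, which is the behaviour found in \cite{Jones}. At
an exceptional coupling $\Delta$ touches $-1$ from above, and a pair of
antiperiodic levels meets on the real axis.

The absence of antiperiodic solutions is therefore generic in the sense
of (A), and for $ig\sin^3x$ it persists on open intervals of the
coupling, one of which contains $g=1$. For $N\ge2$ it holds for almost
every $g$ but on no interval. We have not decided whether the
particular value $g=1$ is exceptional when $N\ge2$. By (C) it is a
limit of exceptional values, so the statement of \cite{BDM} for these
potentials cannot follow from any estimate which survives a small
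change in $g$.

\end{document}
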